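\documentclass{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{shuffle}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ber}{\mathcal{B}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\PLi}{PLi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The parity theorem for all solutions of the double shuffle equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
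\maketitle

\begin{abstract}
We prove that the parity theorem for multiple polylogarithms, with all its products and terms of lower depth, holds for every solution of the regularized double shuffle equations. The arguments may lie in any abelian group and the values in any commutative $\Q$-algebra, and no relation in weight one is assumed. At roots of unity we deduce the octagon equation at every level. We also show that, over a field, Racinet's weight one relations hold automatically up to the choice of a primitive root.
\end{abstract}

\section{Introduction}

For $\vect{n}\in\N^d$, the multiple polylogarithm (MPL) of depth $d$ and weight $\abs{\vect{n}}=n_1+\cdots+n_d$ is
\[
\Li_{\vect{n}}(\vect{z})=\sum_{0<k_1<\cdots<k_d}\frac{z_1^{k_1}\cdots z_d^{k_d}}{k_1^{n_1}\cdots k_d^{n_d}}.
\]
Put $z_{i,j}=z_i\cdots z_j$ and $1/\vect{z}=(1/z_1,\ldots,1/z_d)$, and set
\begin{equation}\label{eq:PLi}
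\PLi_{\vect{n}}(\vect{z})=\Li_{\vect{n}}(\vect{z})-(-1)^{\abs{\vect{n}}-d}\Li_{\vect{n}}(1/\vect{z}),
\qquad \Ber_n(z)=-\PLi_n(z),\quad \Ber_0=1.
\end{equation}
Each $\Ber_n(z)$ is a rescaled Bernoulli polynomial in $\log(-z)$. Panzer extended the parity theorem for multiple zeta values to the following functional equation, which also settles a conjecture of Broadhurst at roots of unity.

\begin{theorem}[Panzer {\cite[theorems 1.3 and 2.5]{Panzer}}]\label{thm:Panzer}
Where no $z_{i,j}$ lies in $[0,\infty)$, the function $\PLi_{\vect{n}}(\vect{z})$ is a $\Z$-linear combination of products
\begin{equation}\label{eq:products}
\prod_{i=1}^d\Ber_{k_i}(z_{i,d})\prod_{r}\Li_{\vect{n}^{(r)}}(\vect{z}^{(r)})
\end{equation}
of weight $\abs{\vect{n}}$. The MPL in each product have total depth less than $d$, and their arguments are disjoint consecutive products $z_{i,j}$ in increasing order.
\end{theorem}

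Explicit versions in every depth are due to Hirose \cite{Hirose} for multiple zeta values, using Bouillot's multitangent functions \cite{Bouillot}, and to Umezawa \cite{Umezawa} for MPL. See also Goncharov's inversion formula \cite{Goncharov:MTM} and the contour integrals of \cite{LiXu,Xu}. All these proofs are analytic.

Here we remove the hypothesis that the $\Li_{\vect{n}}(\vect{z})$ are polylogarithms, and keep only their two multiplication rules. Modulo products and lower depth, this has long been known to suffice in depth at least two \cite{Goncharov:dihedral,IKZ}. The exact identity is more delicate, even when all $z_i=1$. Its infinitesimal form is then essentially Ecalle's senary relation \cite{Ecalle,Schneps,Kawamura}. Enriquez and Furusho \cite{EF} proved that the double shuffle Lie algebra preserves inertia at infinity, and Kawamura and Maesaka identified this inertia condition with Hirose's formula (see \cite[section 5]{Anzawa}). We are not aware of a published counterpart for other arguments.

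Let $G$ be an abelian group and $K$ a commutative $\Q$-algebra. Let $\A$ be the algebra of all formal series $a=\sum_v a[v]\,v$ over $K$, where $v$ runs through the words in the letters $x$ and $e_g$ ($g\in G$).

\begin{definition}\label{def:solution}
A series $\Phi\in\A$ is a \emph{solution} of the double shuffle equations if:
\begin{enumerate}
\item $\Phi[\emptyset]=1$, $\Phi[x]=\Phi[e_1]=0$ and $\Phi[v]\Phi[v']=\Phi[v\shuffle v']$ for all words $v,v'$.
\item With $\zeta(n)=\Phi[e_1x^{n-1}]$, $\Gamma(y)=\exp\sum_{n\geq2}(-1)^{n-1}\zeta(n)y^n/n$ and $\Phi_*=\Phi\,\Gamma(e_1)$, the elements
\[
\Li_{\vect{n}}(\vect{z})\coloneqq\Phi_*\big[e_{z_{1,d}}x^{n_1-1}e_{z_{2,d}}x^{n_2-1}\cdots e_{z_d}x^{n_d-1}\big],\qquad \vect{z}\in G^d,
\]
multiply according to the quasi-shuffle product.
\end{enumerate}
\end{definition}

For $G=\mu_N$, the regularized values of MPL form a solution \cite{Racinet}. Racinet also imposes linear relations in weight one, which we do not. From now on $\Li$, $\zeta$ and the notation \eqref{eq:PLi} refer to an arbitrary solution. We define $\pi^2\coloneqq6\zeta(2)\in K$; only even powers of $\pi$ will occur. We also abbreviate
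\[
\Li^{(a)}_{\vect{n}}(\vect{z})=\sum_{\substack{k_1+\cdots+k_d=a\\k_i\geq0}}\Li_{\vect{n}+\vect{k}}(\vect{z})\prod_{i=1}^d\binom{n_i+k_i-1}{k_i},
\qquad \Li^{(a)}_{\emptyset}=\delta_{a,0}.
\]

\begin{theorem}[parity formula]\label{thm:main}
Every solution satisfies, for all $\vect{n}\in\N^d$ and $\vect{z}\in G^d$,
\begin{multline}\label{eq:main}
\sum_{j=0}^d(-1)^{n_1+\cdots+n_j}\Li_{n_j,\ldots,n_1}\big(\tfrac1{z_j},\ldots,\tfrac1{z_1}\big)\Li_{n_{j+1},\ldots,n_d}(z_{j+1},\ldots,z_d)\\
=\varepsilon-\sum_{j=1}^d\ \sum_{\substack{a+b+l=n_j\\a,b,l\geq0}}(-1)^{n_1+\cdots+n_{j-1}+b}\,\Ber_l(z_{1,d})\\
\times\Li^{(a)}_{n_{j-1},\ldots,n_1}\big(\tfrac1{z_{j-1}},\ldots,\tfrac1{z_1}\big)\Li^{(b)}_{n_{j+1},\ldots,n_d}(z_{j+1},\ldots,z_d).
\end{multline}
Here $\varepsilon=(-\pi^2)^{d/2}/d!$ if $d$ is even and all $n_i$ and $z_i$ equal $1$, and $\varepsilon=0$ otherwise.
\end{theorem}

For example, the case $\vect{n}=(1,1)$ with $(a,b)\neq(1,1)$ reads
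\begin{multline*}
\Li_{1,1}(a,b)-\Li_1(\tfrac1a)\Li_1(b)+\Li_{1,1}(\tfrac1b,\tfrac1a)\\
=\Li_2(b)+\Li_2(\tfrac1a)-\Ber_1(ab)\big[\Li_1(b)-\Li_1(\tfrac1a)\big].
\end{multline*}
The shape of \eqref{eq:main} is known for actual MPL from the works cited above; what is new is its range of validity. Since $K$ is arbitrary, \eqref{eq:main} lies in the ideal generated by the double shuffle equations. It therefore holds for formal coloured multiple zeta values of every level. The Bernoulli polynomials are forced as well:

\begin{corollary}\label{cor:parity}
For every solution, the conclusion of theorem~\ref{thm:Panzer} holds for all $\vect{z}\in G^d$ with $z_d\neq1$. It holds for $z_d=1$ if a factor $\pi^{2m}/(2m)!$ is admitted in \eqref{eq:products}. Moreover, with $\ell(z)\coloneqq\Ber_1(z)$,
\begin{equation}\label{eq:Bernoulli}
\sum_{n\geq0}\Ber_n(1)t^n=\pi t\cot\pi t,\qquad
\sum_{n\geq0}\Ber_n(z)t^n=\frac{\pi t\,e^{\ell(z)t}}{\sin\pi t}\quad(z\neq1).
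\end{equation}
\end{corollary}

This contains theorem~\ref{thm:Panzer}. Indeed, the combination that we construct is the same for all $\vect{z}$ with $z_d\neq1$. Taking $G=\mu_N$ for all $N$ gives the functional equation on the unit torus by continuity, and each component of the domain meets this torus in an open subset of it.

\begin{corollary}\label{cor:weight-one}
Let $G$ have finite order $N$, and let $K$ be a field that contains an element $\lambda$ with $\lambda^2=-24\zeta(2)$. If $\lambda=0$, then $\ell=0$. Otherwise $G$ is cyclic and has a generator $\xi$ such that
\begin{equation}\label{eq:weight-one}
\ell(\xi^k)=\lambda\Big(\frac kN-\frac12\Big)\qquad(0<k<N).
\end{equation}
In both cases $\Ber_n(z)\in\Q\lambda^n$ for all $n$ and $z$.
\end{corollary}

The equations \eqref{eq:weight-one} are the weight one relations of \cite{Racinet}, with $\lambda$ in the role of $2\pi i$. The generator cannot be prescribed, because the automorphisms of $G$ permute the solutions. Thus Broadhurst's generalized parity holds for every solution at roots of unity over such a field.

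For the last consequence put $E=\sum_ge_g$ and $X=x-E$, and define automorphisms of $\A$ by
\[
\tau_g(x)=x,\quad\tau_g(e_h)=e_{gh},\qquad\iota(x)=-X,\quad\iota(e_h)=e_{1/h}.
\]
We write $\Psi=\iota(\Phi)$, $\Phi_g=\tau_g(\Phi)$ and $\Psi_g=\tau_g(\Psi)$.

\begin{corollary}\label{cor:octagon}
Let $K$ be arbitrary. If $G=\langle\xi\rangle$ has order $N$, $\lambda^2=-24\zeta(2)$ and \eqref{eq:weight-one} holds, then
\begin{equation}\label{eq:octagon}
\Psi_\xi\,e^{-\lambda e_\xi/2}\,\Phi_\xi^{-1}\,e^{\lambda x/N}\,\Phi\,e^{-\lambda e_1/2}\,\Psi^{-1}\,e^{-\lambda X/N}=1.
\end{equation}
If $G$ is arbitrary, $\zeta(2)=0$ and $\ell=0$, then $H=\Psi\Phi^{-1}$ is fixed by all $\tau_g$ and
\begin{equation}\label{eq:inertia}
x-\sum_g\Phi_ge_g\Phi_g^{-1}=H^{-1}XH.
\end{equation}
\end{corollary}

Up to the normalization of the letters, \eqref{eq:octagon} is the octagon equation for cyclotomic associators \cite{Enriquez}, and \eqref{eq:inertia} extends the inertia theorem of \cite{EF} to all groups.

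In section~\ref{sec:proof} we derive a quadratic identity for the $\Ber_n$ from the equations in depth two. We apply it once for each product, to show that the first failure of \eqref{eq:main} would solve the linearized double shuffle equations with the wrong parity. Sections~\ref{sec:one} and~\ref{sec:octagon} complete the proofs of the corollaries.

\section{Proof of the parity formula}\label{sec:proof}

We use generating series in the manner of \cite{Ecalle}. Let $w=(w_1,\ldots,w_d)$ be a sequence of pairs $w_i=(z_i|t_i)$, where $z_i\in G$ and the $t_i$ are variables. Put $\bar w_i=(1/z_i|{-t_i})$. We write $w-t$ for the sequence with each $t_i$ replaced by $t_i-t$, and $w_{<j}$, $w_{>j}$ for the parts before and after $w_j$. Nonzero rational linear forms in the variables are not zero divisors, and we invert them freely.

A \emph{mould} $M$ assigns a Laurent series $M(w)$ to each $w$. Moulds are multiplied by $(M\times M')(w)=\sum_{w=uv}M(u)M'(v)$. In the quasi-shuffle product $u*v$, two pairs $(a|s)$ and $(b|t)$ contract to
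\[
\frac{(ab|s)-(ab|t)}{s-t}.
\]
Call $M$ \emph{multiplicative} if $M(\emptyset)=1$ and $M(u*v)=M(u)M(v)$. This property is preserved by $\times$, because $*$ is compatible with deconcatenation \cite{Hoffman}. The moulds
\[
L(w)=\sum_{\vect{n}}\Li_{\vect{n}}(\vect{z})\prod_it_i^{n_i-1}
\quad\text{and}\quad
L^-(w)=(-1)^dL(\bar w_d,\ldots,\bar w_1)
\]
are multiplicative. So is the mould $O$ with $O(\emptyset)=1$ and $O(z|t)=-1/t$ that vanishes in higher depth. Hence $T=L^-\times O\times L$ is multiplicative. Its part of depth one is
\begin{equation}\label{eq:B}
B(z|t)=L(z|t)-L(1/z|{-t})-\frac1t=-\sum_{n\geq0}\Ber_n(z)t^{n-1}=-B(1/z|{-t}).
\end{equation}
Further, we set
\[
\rho_j(w)=L^-(w_{<j}-t_j)\,L(w_{>j}-t_j),\qquad R(w)=\sum_{j=1}^dB(z_{1,d}|t_j)\,\rho_j(w).
\]
Let $\cs(y)=\cos\pi y$ and $\sn(y)=\sin(\pi y)/\pi$, both in $K[[y]]$. Let $C(w)$ and $S(w)$ be their coefficients of $y^d$ if all $z_i=1$, and zero otherwise. The mould
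\[
D=T-R-C
\]
has no poles, since $\rho_j(w)$ reduces to $L^-(w_{<j})L(w_{>j})$ at $t_j=0$. The coefficient of $\prod t_i^{n_i-1}$ in the equation $D=0$ is exactly \eqref{eq:main}.

\begin{lemma}\label{lem:Fay}
Let $\delta=1$ if $a=b=1$, and $\delta=0$ otherwise. Then
\begin{equation}\label{eq:Fay}
B(ab|s)B(b|t-s)+B(ab|t)B(a|s-t)=B(a|s)B(b|t)+\pi^2\delta.
\end{equation}
Consequently $B(1|t)=-\cs(t)/\sn(t)$ and $y\,\Gamma(y)\Gamma(-y)=\sn(y)$.
\end{lemma}

This is an identity of Fay type. For $a=b=1$ it amounts to the familiar derivation of Euler's formula from the double shuffle equations, as in \cite{GKZ}.

\begin{proof}
Let $f(z|t)=L(z|t)$, $f^*(z|t)=f(1/z|{-t})$ and $P=f-f^*$. Put $M(a,b|s,t)=L((a|s),(b|t))+\delta\zeta(2)/2$, which is the series formed from $\Phi$ instead of $\Phi_*$. The two products in depth two give
\begin{align*}
M(a,b|s,t)+M(\tfrac1a,ab|t-s,t)&=f(ab|s)f(b|t-s),\\
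M(a,b|s,t)+M(b,a|t,s)&=f(a|s)f(b|t)-\frac{f(ab|s)-f(ab|t)}{s-t}+\delta\zeta(2).
\end{align*}
Apply them alternately along the chain
\begin{multline*}
(a,b|s,t),\quad(\tfrac1a,ab|t-s,t),\quad(ab,\tfrac1a|t,t-s),\quad(\tfrac1{ab},b|{-s},t-s),\\
(b,\tfrac1{ab}|t-s,-s),\quad(\tfrac1b,\tfrac1a|{-t},-s),\quad(\tfrac1a,\tfrac1b|{-s},-t).
\end{multline*}
The alternating sum of the six equations is
\begin{align*}
&M(a,b|s,t)-M(\tfrac1a,\tfrac1b|{-s},-t)\\
&\quad=P(ab|s)f(b|t-s)-P(ab|t)f^*(a|s-t)+f^*(a|s)P(b|t)-3\delta\zeta(2)\\
&\qquad-\frac{f(b|t-s)-f(b|t)}{s}-\frac{f^*(a|s)-f^*(a|s-t)}{t}+\frac{f^*(ab|t)-f^*(ab|s)}{s-t}.
\end{align*}
Add the same equation at $(1/a,1/b|{-s},-t)$. There $f$ and $f^*$ are exchanged and the denominators change sign, so we obtain
\begin{align*}
6\delta\zeta(2)&=P(ab|s)P(b|t-s)+P(ab|t)P(a|s-t)-P(a|s)P(b|t)\\
&\quad-\frac{P(b|t-s)-P(b|t)}{s}+\frac{P(a|s)-P(a|s-t)}{t}-\frac{P(ab|t)-P(ab|s)}{s-t}.
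\end{align*}
This is \eqref{eq:Fay}, because $B(z|t)=P(z|t)-1/t$.

Now take $a=b=1$ and let $s\to t$. The odd series $h(t)=B(1|t)=-1/t+2\sum_{n\geq1}\zeta(2n)t^{2n-1}$ then satisfies $h'=h^2+\pi^2$. This equation determines each $(2n+1)\zeta(2n)$ recursively, so $h=-\cs/\sn$. Finally, the logarithmic derivative of $y\,\Gamma(y)\Gamma(-y)$ is $-h(y)$.
\end{proof}

To use the shuffle product in higher depth, we translate these moulds into $\A$. An element $a\in\A$ is the same as the family of series
\[
a(y_1,\ldots,y_d|t_0,\ldots,t_d)=\sum_{\vect{m}}a[x^{m_0}e_{y_1}x^{m_1}\cdots e_{y_d}x^{m_d}]\,t_0^{m_0}\cdots t_d^{m_d},
\]
and we call $d$ the depth of the words involved. Allowing poles in the $t_i$ adjoins $x^{-1}$. We identify moulds with the elements that do not depend on $t_0$, through $y_i=z_{i,d}$. Thus $C=\cs(e_1)$, $S=\sn(e_1)$, $O=Xx^{-1}$, and $\Phi_*=L+x\Phi'$ for some $\Phi'\in\A$. If $M'^g$ denotes the part of $M'$ that begins with $e_g$, then
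\begin{equation}\label{eq:mould-product}
M\times M'=M'(\emptyset)\,M+\sum_g\tau_g(M)\,M'^g.
\end{equation}
In all our sums over $G$, each word receives only finitely many contributions.

\begin{lemma}\label{lem:dictionary}
We have
\begin{equation}\label{eq:R}
R=\sum_ge_g\,\Gamma(-e_g)\,\Phi_g^{-1}\,B(g|x)\,\Phi_*,
\end{equation}
and $\sum_j\rho_j(w)=S(w)$ whenever $z_{1,d}=1$.
\end{lemma}

\begin{proof}
The relations $\Phi[x\shuffle v]=0$ say that the series of $\Phi$ are invariant under a common translation of $t_0,\ldots,t_d$. The same then holds for $\Phi_*$, so
\[
\Phi_*(y_{j+1},\ldots,y_d|t_j,\ldots,t_d)=L(w_{>j}-t_j).
\]
The shuffle antipode reverses words and negates all letters. It sends $\Phi_*$ to $\Gamma(-e_1)\Phi^{-1}$. For $g=y_1$, the series of $\Gamma(-e_g)\Phi_g^{-1}$ at $(y_2,\ldots,y_j|t_1,\ldots,t_j)$ is therefore
\[
(-1)^{j-1}\Phi_*(y_j/y_1,\ldots,y_2/y_1|{-t_j},\ldots,-t_1)=L^-(w_{<j}-t_j).
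\]
Hence, for any Laurent series $F$, the element $e_g\Gamma(-e_g)\Phi_g^{-1}F(x)\Phi_*$ is the mould that equals $\sum_jF(t_j)\rho_j(w)$ if $z_{1,d}=g$ and zero otherwise. The two claims follow with $F(t)=B(g|t)$, and with $g=1$, $F=1$ and lemma~\ref{lem:Fay}.
\end{proof}

\begin{lemma}\label{lem:stuffle}
Suppose that $D$ vanishes in depths less than $d$. If $u$ and $v$ are nonempty sequences of total length $d$, then the sum of $D$ over all shuffles of $u$ and $v$ is zero.
\end{lemma}

\begin{proof}
Let $s_j$ and $t_l$ be the variables of $u$ and $v$, and let $a$ and $b$ be the products of their group elements. As a function of a new variable $\eta$, the series $T(w-\eta)$ has only simple poles. They lie at the variables of $w$ and have residues $\rho_j(w)$. So $R(w)$ is the sum of the residues of $B(z_{1,d}|\eta)T(w-\eta)$ at these variables. The shift by $\eta$ commutes with $*$ and $T$ is multiplicative, whence
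\[
R(u*v)=\sum_jB(ab|s_j)\rho_j(u)\,T(v-s_j)+\sum_lB(ab|t_l)\rho_l(v)\,T(u-t_l).
\]
By hypothesis $T(v-s_j)=\sum_lB(b|t_l-s_j)\rho_l(v)+C(v)$, and likewise for $u$. Lemmas~\ref{lem:Fay} and~\ref{lem:dictionary} now give
\[
R(u*v)=R(u)R(v)+\pi^2S(u)S(v)+R(u)C(v)+C(u)R(v).
\]
The values of $C$ are constants, so contractions contribute nothing to $C(u*v)$. The addition formula for the cosine then gives $C(u*v)=C(u)C(v)-\pi^2S(u)S(v)$. Altogether $(R+C)(u*v)=T(u)T(v)$, that is, $D(u*v)=0$. The terms with a contraction have lower depth and vanish.
\end{proof}

For the other product we work modulo the right ideal $X\A$ and write $\equiv$ for this congruence. Every element of $\A$ is uniquely of the form $a+xb$, where no word of $a$ begins with $x$. The projection
\begin{equation}\label{eq:p}
p(a+xb)=a+Eb
\end{equation}
has kernel $X\A$ and does not lower the depth. Put $\beta_g(x)=xB(g|x)\in K[[x]]$ and
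\[
H_g=\Psi_g\,\cs(e_g)\,\Phi_g^{-1},\qquad J_g=\Psi_g\,\sn(e_g)\,\Phi_g^{-1},\qquad \Omega=H_1x+\sum_gJ_g\beta_g(x).
\]

\begin{lemma}\label{lem:Omega}
The inverse $A$ of $L^-$ with respect to $\times$ equals $\iota(L)$, and
\begin{equation}\label{eq:Omega}
\Omega\equiv-(A\times D)\,\Phi_*^{-1}x.
\end{equation}
\end{lemma}

\begin{proof}
By the formula for the quasi-shuffle antipode \cite{Hoffman}, the coefficient of $\prod t_i^{n_i-1}$ in $A(w)$ is
\begin{equation}\label{eq:star}
(-1)^{\abs{\vect{n}}-d}\Li^\star_{\vect{n}}(1/\vect{z}).
\end{equation}
The star denotes the sum over all ways of merging adjacent entries, where indices are added and arguments multiplied. Substituting $E-x$ for $x$ and $e_{1/g}$ for $e_g$ in $L$ produces the same coefficients, so $A=\iota(L)$. In particular $A\equiv\iota(\Phi_*)=\Psi\,\Gamma(e_1)$.

Since $A\times T=O\times L$, equations \eqref{eq:mould-product} and \eqref{eq:R} give
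\[
A\times D=Xx^{-1}L-\sum_g\tau_g(A)\,e_g\Gamma(-e_g)\Phi_g^{-1}B(g|x)\Phi_*-A\,\cs(e_1).
\]
Multiply on the right by $\Phi_*^{-1}x$. The first term becomes $X(1-\Phi'\Phi_*^{-1}x)\in X\A$. In the others, which no longer involve $x^{-1}$, we may replace $\tau_g(A)$ by $\Psi_g\Gamma(e_g)$. By lemma~\ref{lem:Fay} their sum is then $-\Omega$.
\end{proof}

\begin{lemma}\label{lem:shuffle}
Suppose that $D$ vanishes in depths less than $d$. If the words $v$ and $v'$ begin with letters other than $x$ and have total depth $d$, then $D[v\shuffle v']=0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the coproduct for which all letters are primitive; it is dual to $\shuffle$. Put $x_1=x\otimes1$ and $x_2=1\otimes x$. Since $\Phi_g$ and $\Psi_g$ are group-like,
\[
\Delta H_g=H_g\otimes H_g-\pi^2J_g\otimes J_g,\qquad\Delta J_g=J_g\otimes H_g+H_g\otimes J_g.
\]
Let $\Omega_g=\tau_g(\Omega)$, so that $H_gx=\Omega_g-\sum_hJ_h\beta_{h/g}(x)$. Inserting this, we find
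\begin{equation}\label{eq:coproduct}
\begin{split}
\Delta(\Omega)\,x_1x_2&=\big(\Omega\otimes H_1x+H_1x\otimes\Omega-\Omega\otimes\Omega\big)(x_1+x_2)\\
&\quad+\sum_g\big(J_gx\otimes\Omega_g+\Omega_g\otimes J_gx\big)\beta_g(x_1+x_2)\\
&\quad+\sum_{g,h}(J_g\otimes J_h)\,x_1x_2(x_1+x_2)\,F_{g,h},
\end{split}
\end{equation}
where
\begin{multline*}
F_{g,h}=B(g|x_1)B(h|x_2)-B(h/g|x_2)B(g|x_1+x_2)\\
-B(g/h|x_1)B(h|x_1+x_2)-\pi^2\delta_{g,1}\delta_{h,1}.
\end{multline*}
Equation \eqref{eq:Fay} at $(a,b|s,t)=(g/h,h|x_1,x_1+x_2)$, together with \eqref{eq:B}, says that $F_{g,h}=0$.

Apply $p\otimes p$ to \eqref{eq:coproduct}. As $X$ is primitive and fixed by the $\tau_g$, we may replace $\Omega$ throughout by the right-hand side of \eqref{eq:Omega}. That element starts in depth $d$ with $-D_dx$, where $D_d$ is the part of $D$ of depth $d$. Both $J_g$ and $p(H_1x)$ have no part of depth zero. So the image of the right-hand side of \eqref{eq:coproduct} vanishes in total depth $d$.

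It follows that $\Delta(D_d)(x_1+x_2)x_1x_2$ has coefficient zero at every $v\otimes v'$ as in the statement. On the generating series of these coefficients, the factor $(x_1+x_2)x_1x_2$ acts as a product of nonzero linear forms, and it can be cancelled.
\end{proof}

What remains is linear. It is a form of the known argument that the linearized double shuffle equations imply dihedral symmetry \cite{Goncharov:dihedral,Ecalle}.

\begin{proof}[Proof of theorem~\ref{thm:main}]
By definition, $D$ vanishes in depths $0$ and $1$. Let $d\geq2$ and suppose that it vanishes in all smaller depths. For $d+1$ pairs with $z_0z_1\cdots z_d=1$, put
\[
\widehat D(w_0,\ldots,w_d)=D\big((w_1,\ldots,w_d)-t_0\big).
\]
The definitions and \eqref{eq:B} show that $T$, $R$ and $C$ are each multiplied by $(-1)^d$ when $w$ is replaced by $(\bar w_d,\ldots,\bar w_1)$. Hence
\begin{equation}\label{eq:first}
\widehat D(\bar w_0,\bar w_d,\ldots,\bar w_1)=(-1)^d\,\widehat D(w_0,\ldots,w_d).
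\end{equation}
On generating series, the shuffle product of words becomes the shuffle of the pairs $(y_i|u_i)$, where $y_i=z_{i,d}$ and $t_i=u_1+\cdots+u_i$ \cite{Goncharov:MTM,IKZ}. By lemma~\ref{lem:shuffle}, $D$ vanishes in depth $d$ on all nontrivial shuffles of these pairs. Reversing the pairs therefore multiplies it by $(-1)^{d-1}$, which means
\begin{equation}\label{eq:second}
\widehat D(\bar w_d,\ldots,\bar w_0)=(-1)^{d-1}\,\widehat D(w_0,\ldots,w_d).
\end{equation}
From \eqref{eq:first} and \eqref{eq:second} we get
\begin{equation}\label{eq:rotation}
\widehat D(w_d,w_0,\ldots,w_{d-1})=-\widehat D(w_0,\ldots,w_d).
\end{equation}

Set $c_i=\widehat D(w_1,\ldots,w_i,w_0,w_{i+1},\ldots,w_d)$ for $1\leq i\leq d$. Lemma~\ref{lem:stuffle}, applied to the shuffle of $w_0$ into $(w_2,\ldots,w_d)$, gives
\[
c_1+c_2+\cdots+c_d=0.
\]
The same relation for the rotated sequence $(w_2,\ldots,w_d,w_1)$ reads, by \eqref{eq:rotation},
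\[
c_1-c_2-\cdots-c_d=0.
\]
So $2c_1=0$, and $D$ vanishes in depth $d$.
\end{proof}

\section{Depth reduction and weight one}\label{sec:one}

\begin{proof}[Proof of corollary~\ref{cor:parity}]
By theorem~\ref{thm:main} we have $O\times L=A\times(R+C)$. Evaluate this at the arguments $1/\vect{z}$ and take the coefficient of $\prod t_i^{n_i-1}$. The left-hand side gives $\Li_{\vect{n}}(1/\vect{z})$.

By \eqref{eq:star}, the coefficients of $A$ at inverted arguments are integer combinations of MPL at disjoint consecutive products in increasing order. Those of $L^-=\sum_k(1-A)^{\times k}$ are integer combinations of products of such MPL. In both cases the total depth is at most the length of the sequence.

The term $A(w)C(\emptyset)$ on the right-hand side contributes $(-1)^{\abs{\vect{n}}-d}\Li_{\vect{n}}(\vect{z})$ and MPL of lower depth. The other terms with $C$ have lower depth and occur only if $z_d=1$. A term with $R$ is indexed by $0\leq m<j\leq d$ and has four factors:
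\begin{itemize}
\item a coefficient of $A$ on the positions $1,\ldots,m$;
\item a coefficient of $L^-$ on the positions $m+1,\ldots,j-1$;
\item a value $\Ber_l(1/z_{m+1,d})=(-1)^l\Ber_l(z_{m+1,d})$;
\item an MPL at $(1/z_{j+1},\ldots,1/z_d)$.
\end{itemize}
Its total depth is at most $d-1$, and the shifts by $t_j$ introduce only integer coefficients. We rewrite the last factor by induction on $d$. This brings in Bernoulli factors only at $z_{i,d}$ with $i>j$, and yields the form \eqref{eq:products}.

The first formula in \eqref{eq:Bernoulli} is part of lemma~\ref{lem:Fay}. For $z\neq1$, put $(a,b)=(1,z)$ in \eqref{eq:Fay} and take the constant term in $s$. As $B(1|s)=-1/s+O(s)$ and $B(z|s)=-1/s-\ell(z)+O(s)$, we find
\[
\partial_tB(z|t)=\Big(\ell(z)-\frac{\cs(t)}{\sn(t)}\Big)B(z|t).
\]
Hence $B(z|t)=-e^{\ell(z)t}/\sn(t)$, which is the second formula.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:weight-one}]
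By definition $\ell(1/z)=-\ell(z)$. Suppose that $a,b,ab\neq1$ and put $\kappa=\ell(ab)-\ell(a)-\ell(b)$. With \eqref{eq:Bernoulli}, equation \eqref{eq:Fay} becomes
\[
\sn(t-s)=e^{\kappa s}\sn(t)-e^{\kappa t}\sn(s).
\]
The coefficient of $s^2t$ gives $\kappa^2=-\pi^2=\lambda^2/4$. Since $K$ is a field, $\kappa=\pm\lambda/2$. If $\lambda=0$, then $\ell$ is a homomorphism from a finite group to $K$, so it is zero.

Otherwise define $\theta(1)=0$ and $\theta(z)=\frac12+\ell(z)/\lambda$ for $z\neq1$. Then
\[
\theta(a)+\theta(b)-\theta(ab)\in\{0,1\}\qquad\text{for all }a,b\in G.
\]
For $a\neq1$, this value is $0$ at $b=1$ and $1$ at $b=1/a$. Summing over $b$ shows that $N\theta(a)\in\{1,\ldots,N-1\}$. So $\theta$ induces an isomorphism $G\to\frac1N\Z/\Z$, and the element $\xi$ with $\theta(\xi)=1/N$ satisfies \eqref{eq:weight-one}. The last assertion follows from \eqref{eq:Bernoulli}.
\end{proof}

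\section{The octagon}\label{sec:octagon}

Theorem~\ref{thm:main} and lemma~\ref{lem:Omega} give $\Omega\equiv0$. The following observations turn this congruence into equations.

\begin{lemma}\label{lem:cancel}
If $ax\equiv0$, then $a\equiv0$. A primitive element of $X\A$ is a multiple of $X$. A group-like element $Y\equiv1$ equals $e^{cX}$ with $c=Y[x]$.
\end{lemma}

\begin{proof}
Write $p(a)=k+b$, where $k\in K$ and all words of $b$ begin with some $e_g$. Then $p(ax)=kE+bx$, which vanishes only for $k=0$ and $b=0$.

For the second claim, apply the involution $\iota$ and consider a primitive element of $x\A$. In positive depth its series vanish at $t_0=0$ and are translation invariant, so they are zero. What remains is a primitive power series in $x$, that is, a multiple of $x$. The third claim follows by taking the logarithm.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:octagon}]
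Since $\cs(y)\pm\frac\lambda2\sn(y)=e^{\pm\lambda y/2}$, the elements
\[
H^\pm\coloneqq H_1\pm\tfrac\lambda2J_1=\Psi\,e^{\pm\lambda e_1/2}\,\Phi^{-1}
\]
are group-like. Multiply $\Omega\equiv0$ on the right by $\sn(x)/x$, and use \eqref{eq:Bernoulli} and \eqref{eq:weight-one}:
\[
H_1\,\sn(x)\equiv J_1\,\cs(x)+\sum_{k=1}^{N-1}J_{\xi^k}\,e^{\lambda(k/N-1/2)x}.
\]
This can be written in two ways,
\[
H^+\sn(x)\equiv\sum_{k=1}^{N}J_{\xi^k}\,e^{\lambda(k/N-1/2)x},\qquad
H^-\sn(x)\equiv\sum_{k=0}^{N-1}J_{\xi^k}\,e^{\lambda(k/N-1/2)x}.
\]
Applying $\tau_\xi$ to the second sum and multiplying it on the right by $e^{\lambda x/N}$ gives the first. After cancelling $\sn(x)$ by lemma~\ref{lem:cancel}, we get
\[
\tau_\xi(H^-)\,e^{\lambda x/N}\,(H^+)^{-1}\equiv1.
\]
The left-hand side is group-like, and its coefficient of $x$ is $\lambda/N$. It therefore equals $e^{\lambda X/N}$, which is \eqref{eq:octagon}.

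Now suppose that $\zeta(2)=0$ and $\ell=0$. Then $\cs=1$, $\sn(y)=y$ and $\beta_g=-1$, so $Hx\equiv\sum_gJ_g$. The sum is fixed by every $\tau_g$, hence $\tau_g(H)H^{-1}\equiv1$, and lemma~\ref{lem:cancel} gives $\tau_g(H)=H$. Thus $J_g=H\Phi_ge_g\Phi_g^{-1}$, and
\[
\Omega H^{-1}=H\Big(x-\sum_g\Phi_ge_g\Phi_g^{-1}\Big)H^{-1}
\]
is a primitive element of $X\A$ whose coefficient of $x$ is $1$. It equals $X$, which is \eqref{eq:inertia}.
\end{proof}

\begin{remark}
For $N=1$, these results account for the symmetry $t\mapsto1/t$ of $\mathbb{P}^1\setminus\{0,1,\infty\}$. We do not obtain the symmetry $t\mapsto1-t$, that is, the duality of multiple zeta values. It does not preserve the depth, on which our induction rests.
\end{remark}

\end{document}
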